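\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\pt}{\partial}
\newcommand{\Dt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\Tdx}{\nabla_x}
\newcommand{\Tdv}{\nabla_v}
\newcommand{\divx}{{\rm div}_x}
\newcommand{\intt}{\int_0^t}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\cc}{\sqrt{\tfrac23}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{{\rm Re}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}

\begin{document}
\title{Diffusion Limit of the Vlasov-Poisson-Boltzmann System\\
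without Spectral Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Li, Yang and Zhong on the convergence rate and the
initial layer in the diffusion limit of the unipolar Vlasov-Poisson-Boltzmann system, for hard
spheres and cutoff hard potentials. One explicit corrector of the five moments replaces the
spectral analysis of the linearized operator. We also find that the original statement needs
a correction: under its hypotheses, the decay exponent of the initial layer cannot exceed
$27/28$. We prove the statement for all exponents up to this value, and for the remaining
ones when the data have one more derivative.
\end{abstract}

\tableofcontents

\section{Introduction}

The unipolar Vlasov-Poisson-Boltzmann (VPB) system describes a rarefied gas of charged
particles that collide and move in the electric field they generate. In the diffusive scaling,
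with Knudsen number $\eps\in(0,1)$ and $x,v\in\R^3$, it reads
\begin{equation}\label{VPBF}
\pt_tF_\eps+\frac1\eps v\cdot\Tdx F_\eps+\frac1\eps\Tdx\Phi_\eps\cdot\Tdv F_\eps
=\frac1{\eps^2}\mathcal Q(F_\eps,F_\eps),\qquad
\Delta_x\Phi_\eps=\int_{\R^3}F_\eps\,dv-1 .
\end{equation}
Here
$$\mathcal Q(F,G)=\frac12\int_{\R^3}\int_{\mathbb S^2}
B\,(F'_*G'+F'G'_*-F_*G-FG_*)\,d\omega\,dv_*,$$
where primes and stars indicate evaluation at $v_*$,
$v'=v-[(v-v_*)\cdot\omega]\omega$ and $v'_*=v+v_*-v'$. The kernel is
$$B=|v-v_*|^\gamma\,\mathfrak b(\cos\theta),\qquad 0\le\gamma\le1,\qquad
0\le\mathfrak b(\cos\theta)\le C\cos\theta,\qquad
\cos\theta=\frac{|(v-v_*)\cdot\omega|}{|v-v_*|},$$
with $\mathfrak b$ positive on a set of positive measure. This covers hard spheres and hard
potentials with Grad's cutoff.

For fixed $\eps$, classical solutions near a Maxwellian were constructed by Guo \cite{Guo02}
on the torus. Their decay in the whole space was found by Duan and Strain \cite{DS}. Duan, Yang
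and Zhao \cite{DYZ} treated hard potentials by means of a time-dependent exponential weight
in $v$.

The Navier-Stokes limit of the Boltzmann equation was formulated in \cite{BGL} and justified
for renormalized solutions in \cite{GS}. For strong solutions, Bardos and Ukai \cite{BU} used
the spectral analysis of Ellis and Pinsky \cite{EP}, and spectral decompositions also underlie
the recent works \cite{GL,CGT}. Energy methods were developed in \cite{Guo06,Briant}. For the
VPB system, the limit was justified by energy methods in \cite{GJL,WZL}, and rates on the torus
were studied in \cite{JZ}. The work closest to ours is that of Li, Yang and Zhong \cite{LYZ},
who obtained a rate in the whole space for general small data, together with an estimate of the
initial layer. They locate the spectrum of the linearized operator, expand five eigenvalues and
eigenfunctions in $\eps$, and split the semigroup accordingly. The recent paper \cite{LZ} on
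the modified VPB system follows the same scheme. Our purpose is to prove the results of
\cite{LYZ} without any of these steps.

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F_\eps=M+\eps\sqrt Mf_\eps$ and $\Phi_\eps=\eps\phi_\eps$.
Then \eqref{VPBF} becomes
\begin{equation}\label{VPB}
\left\{\begin{aligned}
&\pt_tf_\eps+\frac1\eps v\cdot\Tdx f_\eps-\frac1\eps v\sqrt M\cdot\Tdx\phi_\eps
-\frac1{\eps^2}Lf_\eps=G_1(f_\eps)+\frac1\eps\Gamma(f_\eps,f_\eps),\\
&\Delta_x\phi_\eps=(f_\eps,\sqrt M),\qquad f_\eps(0)=f_0,
\end{aligned}\right.
\end{equation}
where $f_0$ does not depend on $\eps$, $(\cdot,\cdot)$ is the inner product of $L^2(\R^3_v)$,
and
$$\Gamma(f,g)=\frac{\mathcal Q(\sqrt Mf,\sqrt Mg)}{\sqrt M},\qquad
Lf=2\Gamma(\sqrt M,f),\qquad
G_1(f_\eps)=\Tdx\phi_\eps\cdot\Big(\frac v2-\Tdv\Big)f_\eps .$$
The kernel $N_0$ of $L$ has the orthonormal basis
$$\chi_0=\sqrt M,\qquad\chi_j=v_j\sqrt M\ \ (j=1,2,3),\qquad
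\chi_4=\frac{|v|^2-3}{\sqrt6}\sqrt M .$$
We write $P_0$ for the orthogonal projection onto $N_0$ and $P_1=I-P_0$. We identify
$n\chi_0+m\cdot v\chi_0+q\chi_4$ with $(n,m,q)$, and put $P_0f_0=(n_0,m_0,q_0)$.

The limit $u=(n,m,q)$ solves the incompressible Navier-Stokes-Poisson-Fourier (NSPF) system
\begin{equation}\label{NSPF}
\left\{\begin{aligned}
&\divx m=0,\qquad n+\cc\,q=\phi,\qquad\Delta_x\phi=n,\\
&\pt_tm-\kappa_0\Delta_xm+\Tdx\tilde p=n\Tdx\phi-\divx(m\otimes m),\\
&\pt_t\Big(q-\cc\,n\Big)-\kappa_1\Delta_xq=\cc\,m\cdot\Tdx\phi-\tfrac53\divx(qm),\\
&m(0)=Pm_0,\qquad\Big(q-\cc\,n\Big)(0)=q_0-\cc\,n_0 .
\end{aligned}\right.
\end{equation}
Here $\tilde p$ is the pressure, $P$ is the Leray projection, and
$$\kappa_0=-(L^{-1}P_1(v_1\chi_2),v_1\chi_2)>0,\qquad
\kappa_1=-(L^{-1}P_1(v_1\chi_4),v_1\chi_4)>0 .$$
The data are called well prepared if
\begin{equation}\label{prepared}
P_1f_0=0,\qquad\divx m_0=0,\qquad n_0-\Delta_x^{-1}n_0+\cc\,q_0=0 .
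\end{equation}

\medskip
\noindent\textbf{Notations:} The positive constants $C$ and $c$ never depend on $\eps$, $t$ or
$\xi$. A hat denotes the Fourier transform in $x$. We put $\jv=(1+|v|^2)^{1/2}$ and
$w=\jv^\gamma$, which is comparable to the collision frequency. We write $\|\cdot\|$ for the
norm of $L^2(\R^3_v)$, and
$$\|f\|_*=\|\jv^{-1}f\|,\qquad
\|f\|_{H^N_l}=\sum_{|\alpha|+|\beta|\le N}\|w^l\pt_x^\alpha\pt_v^\beta f\|_{L^2_{x,v}} .$$
For functions of $(x,v)$, the symbols $H^k_x$, $L^1_x$ and $W^{r,1}_x$ stand for
$L^2_v(H^k_x)$, $L^2_v(L^1_x)$ and $L^2_v(W^{r,1}_x)$. The field of $f$ is
$E_f=\Tdx\Delta_x^{-1}(f,\chi_0)$, and
$$\|f\|_{H^k_P}=\|f\|_{H^k_x}+\|E_f\|_{H^k_x},\qquad
\|f\|_{L^\infty_P}=\|f\|_{L^\infty_x(L^2_v)}+\|E_f\|_{L^\infty_x}.$$
Finally,
$$b_*(k,r)=\frac{6k-9}{4(k+1-r)} .$$

\medskip
Our results are the following.

\begin{thm}\label{thm1}
Let $N\ge4$ and let $\delta_0>0$ be small enough, independently of $\eps$. If
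$\|f_0\|_{H^N_1}+\|f_0\|_{L^1_x}\le\delta_0$, then for each $\eps\in(0,1)$ the system
\eqref{VPB} has a unique global solution $f_\eps\in C_t(H^N_1)\cap L^2_{t,\rm loc}(H^N_{3/2})$
with $\Tdx\phi_\eps\in C_t(H^N_x)$, and
$$\|f_\eps(t)\|_{H^N_1}+\|\Tdx\phi_\eps(t)\|_{H^N_x}\le C\delta_0(1+t)^{-1/4}.$$
If $\|f_0\|_{H^N_x\cap L^1_x}\le\delta_0$, then \eqref{NSPF} has a unique global solution
$u\in L^\infty_t(H^N_x)$, and
$$\|u(t)\|_{H^N_P}\le C\delta_0(1+t)^{-3/4}.$$
\end{thm}

\begin{thm}\label{thm2}
Let $N\ge4$, $r\in\{0,1,2\}$, $p\in(1,2)$, and
$$b=\min\Big\{1,\ \frac3p-\frac32,\ b_*(N,r)\Big\}.$$
Let $\delta_0>0$ be small enough, independently of $\eps$ and $p$. If
\begin{equation}\label{hyp}
\|f_0\|_{H^N_1}+\|f_0\|_{W^{r,1}_x}+\|\Tdx\Delta_x^{-1}n_0\|_{L^p_x}\le\delta_0,
\end{equation}
then for all $\eps\in(0,1)$ and $t\ge0$,
\begin{equation}\label{rate}
\|f_\eps(t)-u(t)\|_{L^\infty_P}\le
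C\delta_0\Big(\eps^a(1+t)^{-1/2}+(1+t/\eps)^{-b}\Big),
\end{equation}
where $\eps^a$ means $\eps^b$ if $b<1$ and $\eps|\ln\eps|^2$ if $b=1$.

If instead $f_0$ satisfies \eqref{prepared} and $\|f_0\|_{H^4_x\cap L^1_x}\le\delta_0$, then
\begin{equation}\label{rate2}
\|f_\eps(t)-u(t)\|_{L^\infty_P}\le C\delta_0\,\eps\,(1+t)^{-3/4}.
\end{equation}
\end{thm}

\begin{thm}\label{thm3}
Let $N\ge4$, $r=0$, $p\in(1,2)$ and $b_*(N,0)<b\le1$. There are no constants $C,\delta_0>0$
for which \eqref{rate} holds for all $\eps$, $t$ and all $f_0$ satisfying \eqref{hyp}.
\end{thm}

\begin{remark}\label{compare}
Theorem \ref{thm1} is Theorem 1.1 of \cite{LYZ}, and \eqref{rate2} is the second part of
Theorem 1.2 there, with $H^4_x$ in place of $H^6_x$. The first part of that theorem asserts
\eqref{rate} for $N=6$, $r=0$ and $b=\min\{1,3/p-3/2\}$. Note that $b_*(6,0)=27/28$.

For $p\ge28/23$, this assertion is exactly Theorem \ref{thm2}. For $p<28/23$ it is false as
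stated, by Theorem \ref{thm3}, and Theorem \ref{thm2} gives the best possible $b$. The proof in
\cite{LYZ} uses $\|f_0\|_{W^{4,1}_x}\le C\delta_0$ to bound its term $I_1$, and this is not
among the hypotheses. Since $b_*(6,1)=9/8$ and $b_*(7,0)=33/32$, Theorem \ref{thm2} gives
$b=\min\{1,3/p-3/2\}$ for every $p\in(1,2)$ as soon as $L^1_x$ is replaced by $W^{1,1}_x$, or
$H^6_1$ by $H^7_1$.
\end{remark}

The proof has two main ingredients. The first is an explicit operator $\cC$ such that
$P_0f_\eps+\eps\,\cC f_\eps$ solves a diagonal system of five equations up to an error of order
$\eps$. It is the sum of the Chapman-Enskog corrector and a normal form of the kind used for
fast singular limits \cite{Sch}. The same operator serves as a compensating function in the
sense of Kawashima \cite{Kaw} (compare \cite{DS}), so one identity yields both the time decay
and the limit.

The second is that velocity weights and velocity derivatives need no macro-micro
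decomposition. On the time scale $\eps^2$ they are controlled by the plain $H^N_x$ norm, in the
spirit of \cite{GMM}. For $\gamma<1$ the collisions do not dominate the term
$v\cdot\Tdx\phi_\eps f_\eps$. We remove it with the factor $e^{-\eps\phi_\eps/2}$, an idea of
Guo \cite{Guo12}. Inserting the factor before differentiating avoids any additional weight.

From \cite{LYZ} we borrow the inner product \eqref{inner}, the use of Klein-Gordon dispersion
for the layer, and the idea of closing the error estimate in $L^\infty_P$. None of the results
of that paper is used. Apart from standard Fourier analysis, we quote only Grad's facts
\eqref{grad} and the dispersive estimate \eqref{KG}.

Section \ref{s2} constructs the corrector. Section \ref{s3} studies the explicit semigroup of
the corrected system. Section \ref{s4} contains the nonlinear estimates and the proofs of the
three theorems.

\section{Macroscopic corrector}\label{s2}

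In this section, we construct the corrector for a single Fourier mode and deduce from it a
decay estimate at low frequencies.

We use the following classical facts \cite{Grad,Glassey}. The operator $L$ commutes with
orthogonal transformations of $v$, and $L=K-\nu(v)$ with $cw\le\nu\le Cw$ and $K$ self-adjoint
and compact on $L^2_v$. Moreover,
\begin{equation}\label{grad}
-(Lf,f)\ge\mu\|w^{1/2}P_1f\|^2,\qquad\|\jv^{l+1}Kf\|\le C_l\|\jv^lf\|\quad(l\ge0),
\end{equation}
with $\mu>0$. The second bound is Grad's estimate of the kernel of $K$ combined with Schur's
test. Since $\nu L^{-1}g=KL^{-1}g-g$ on $N_0^\perp$, it implies
\begin{equation}\label{Linv}
\jv L^{-1}P_1(v_i\chi_j)\in L^2_v .
\end{equation}
The next lemma is also well known \cite{Guo02,Guo06}. We include its short proof.

\begin{lem}\label{coll}
For $l\ge0$ and $\beta\in\mathbb N^3$,
\begin{gather}
\|w^{l-1}\pt_v^\beta\Gamma(f,g)\|\le C\sum_{\beta_1+\beta_2\le\beta}
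\Big(\|w^l\pt_v^{\beta_1}f\|\|\pt_v^{\beta_2}g\|
+\|\pt_v^{\beta_1}f\|\|w^l\pt_v^{\beta_2}g\|\Big),\label{Gam}\\
-(w^2\pt_v^\beta Lf,\pt_v^\beta f)\ge c\|w^{3/2}\pt_v^\beta f\|^2
-C\sum_{|\beta'|<|\beta|}\|w^{3/2}\pt_v^{\beta'}f\|^2-C\|f\|^2 .\label{Lw}
\end{gather}
\end{lem}

\begin{proof}
With $v_*-v$ as integration variable, $\pt_v^\beta$ distributes over $f$, $g$ and $\sqrt{M_*}$
by Leibniz's rule. We have $B|\pt^{\beta_0}\sqrt{M_*}|\le Cw(v)M_*^{1/4}$ and
$w(v)^l\le Cw(v')^l+Cw(v'_*)^l$. The Cauchy-Schwarz inequality in $(v_*,\omega)$ and
$dv'dv'_*=dv\,dv_*$ now give \eqref{Gam}.

The same argument with $l=3/2$ bounds the contribution of $\pt_v^\beta L-L\pt_v^\beta$ to
\eqref{Lw}, because fewer than $|\beta|$ derivatives fall on $f$ in this commutator. By
\eqref{grad}, the compact operators $1_{\{|v|\le R\}}wKw^{-1}$ converge in norm to $wKw^{-1}$.
So $wKw^{-1}$ is a norm limit of operators $\sum_i(\cdot,e_i)e_i'$ of finite rank with
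$e_i\in C_c^\infty$. Integration by parts gives
$\|wK\pt_v^\beta f\|\le\eta\|w\pt_v^\beta f\|+C_\eta\|f\|$ for every $\eta>0$, and \eqref{Lw}
follows.
\end{proof}

Fix $\xi\ne0$. The Fourier transform of \eqref{VPB} has the form
\begin{equation}\label{mode}
\pt_ty+\frac i\eps\Lambda y-\frac1{\eps^2}Ly=G,\qquad(G,\chi_0)=0,\qquad
\Lambda y=(v\cdot\xi)\Big(y+\frac{(y,\chi_0)}{|\xi|^2}\chi_0\Big).
\end{equation}
Both $\Lambda$ and $L$ are symmetric for the inner product
\begin{equation}\label{inner}
(y,z)_\xi=(y,z)+|\xi|^{-2}(y,\chi_0)\overline{(z,\chi_0)} .
\end{equation}
Its norm satisfies $\|\hat f\|_\xi^2=\|\hat f\|^2+|\hat E_f|^2$, so that
$\|f\|_{L^\infty_P}\le C\int\|\hat f\|_\xi\,d\xi$. Put
$$A=P_0\Lambda P_0,\qquad J=P_1(v\cdot\xi)P_0,\qquad J^*=P_0(v\cdot\xi)P_1,\qquad
D=-J^*L^{-1}J .$$
Then $J\chi_0=0$, the range of $J^*$ is orthogonal to $\chi_0$, and the components $U=P_0y$ and
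$g=P_1y$ satisfy
\begin{align}
\pt_tU+\frac i\eps(AU+J^*g)&=P_0G,\label{macro}\\
\pt_tg+\frac i\eps\big(JU+P_1(v\cdot\xi g)\big)-\frac1{\eps^2}Lg&=P_1G .\label{micro}
\end{align}
The $5\times5$ matrices $A$ and $D$ are
\begin{align}
A(n,m,q)&=\Big(\xi\cdot m,\ \xi\big(n+|\xi|^{-2}n+\cc\,q\big),\ \cc\,\xi\cdot m\Big),
\label{A}\\
D(n,m,q)&=\Big(0,\ \kappa_0\big(|\xi|^2m+\tfrac13(\xi\cdot m)\xi\big),\
\kappa_1|\xi|^2q\Big).\label{D}
\end{align}
For \eqref{D}, note that $-(L^{-1}P_1(v_i\chi_j),v_k\chi_l)$, $1\le i,j,k,l\le3$, is an
isotropic tensor, symmetric and trace-free in $(i,j)$. It therefore equals
$\kappa_0(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\frac23\delta_{ij}\delta_{kl})$. The
terms coupling $m$ and $q$ vanish by parity.

\begin{lem}\label{matrix}
Let $\Omega=(1+\frac53|\xi|^2)^{1/2}$. Then $A=\Omega(\Pi_1-\Pi_{-1})$ and
$I=\Pi_{-1}+\Pi_0+\Pi_1$ on $N_0$, with the $(\cdot,\cdot)_\xi$-orthogonal projections
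\begin{equation}\label{Pi}
\Pi_{\pm1}=\frac12\Big(\frac{A^2}{\Omega^2}\pm\frac A\Omega\Big),\qquad
\Pi_0(n,m,q)=\Big(-\cc\,\frac{|\xi|^2}{\Omega^2}\vartheta,\
m-\frac{\xi\cdot m}{|\xi|^2}\xi,\ \frac{1+|\xi|^2}{\Omega^2}\vartheta\Big),
\end{equation}
where $\vartheta=q-\cc\,n$. The matrix $\bar D=\sum_j\Pi_jD\Pi_j$ commutes with $A$. It acts
as multiplication by $\kappa_0|\xi|^2$ on $\ker A\cap\{n=q=0\}$, by $d_0$ on
$\ker A\cap\{m=0\}$, and by $d_1$ on the ranges of $\Pi_{\pm1}$, where
$$d_0=\kappa_1\frac{|\xi|^2(1+|\xi|^2)}{\Omega^2},\qquad
d_1=\frac23\kappa_0|\xi|^2+\kappa_1\frac{|\xi|^4}{3\Omega^2}.$$
In particular, $c|\xi|^2\le\bar D\le C|\xi|^2$.
\end{lem}

\begin{proof}
By \eqref{A}, the unit eigenvectors for $\pm\Omega$ are given by $m=\xi/(\sqrt2|\xi|)$,
$n=\pm|\xi|/(\sqrt2\Omega)$ and $q=\cc\,n$. They span $\{\vartheta=0,\ m\parallel\xi\}$. The
kernel of $A$ is $\{\xi\cdot m=0,\ (1+|\xi|^{-2})n+\cc\,q=0\}$. This gives \eqref{Pi}.
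Evaluating the quadratic form of \eqref{D} on these vectors gives the rest.
\end{proof}

We now define the corrector:
\begin{equation}\label{corr}
\cC y=iJ^*L^{-1}P_1y-iSP_0y,\qquad S=\sum_{j\ne k}\frac{\Pi_jD\Pi_k}{(j-k)\Omega}.
\end{equation}
By construction, $AS-SA=D-\bar D$, and the norm of $S$ is at most
$C|\xi|^2/\Omega\le C|\xi|$. With \eqref{Linv} we get
\begin{equation}\label{Cbound}
\|\cC y\|_\xi\le C|\xi|\,\|y\|_\xi,\qquad
\|\cC G\|_\xi\le C|\xi|\,\|G\|_*\quad\text{if }(G,\chi_0)=0 .
\end{equation}

\begin{lem}\label{key}
There is a linear map $R:N_0^\perp\to N_0$ with $\|Rg\|_\xi\le C|\xi|\jx\|g\|$ such that the
following holds. If $y$ solves \eqref{mode}, then $Z=U+\eps\,\cC y$ satisfies
\begin{equation}\label{Z}
\pt_tZ+\frac i\eps AZ+\bar DU=P_0G+\eps\,\cC G+Rg,
\end{equation}
and $\cI=\re(\cC y,U)_\xi$ satisfies $|\cI|\le C|\xi|\|y\|_\xi^2$ and
\begin{equation}\label{cross}
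\eps\Dt\cI+c|\xi|^2\|U\|_\xi^2\le C\Big(\frac{\jx^2}{\eps^2}\|g\|^2+\eps^2\|G\|_*^2\Big).
\end{equation}
\end{lem}

\begin{proof}
Apply $i\eps J^*L^{-1}$ to \eqref{micro}, apply $-i\eps S$ to \eqref{macro}, and add:
$$\eps\pt_t\cC y+(D+SA)U
=\frac i\eps J^*g+\eps\,\cC G+J^*L^{-1}P_1(v\cdot\xi g)-SJ^*g .$$
Since $(D+SA)U=\bar DU+ASU=\bar DU+iA\cC y+AJ^*L^{-1}g$, this is
\begin{equation}\label{Cy}
\eps\pt_t\cC y+iA\cC y+\bar DU=\frac i\eps J^*g+\eps\,\cC G+Rg,
\end{equation}
with $Rg=J^*L^{-1}P_1(v\cdot\xi g)-SJ^*g-AJ^*L^{-1}g$. The bound on $R$ follows from
\eqref{Linv}. The sum of \eqref{Cy} and \eqref{macro} is \eqref{Z}.

Next compute $\eps\Dt\cI$ from \eqref{Cy} and \eqref{macro}. The two terms containing $A$
cancel, because $A$ is self-adjoint. Hence
$$\eps\Dt\cI+(\bar DU,U)_\xi
=\re\Big(\frac i\eps J^*g+\eps\,\cC G+Rg,U\Big)_\xi+\re(\cC y,\eps P_0G-iJ^*g)_\xi .$$
The right side is at most $C|\xi|(\|U\|_\xi+\|g\|)(\eps^{-1}\jx\|g\|+\eps\|G\|_*)$. Young's
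inequality and $\bar D\ge c|\xi|^2$ give \eqref{cross}.
\end{proof}

When $\gamma<1$, we control $G_1(f_\eps)$ only in the weak norm $\|\cdot\|_*$. For this reason
we prove the decay estimate by duality.

\begin{lem}\label{low}
Let $|\xi|\le1$, and let $y$ solve \eqref{mode} with $G=G'+\eps^{-1}G''$, where $P_0G''=0$.
Then
$$\|P_0y(t)\|_\xi\le Ce^{-c|\xi|^2t}\|y(0)\|_\xi
+C\intt e^{-c|\xi|^2(t-s)}\big(\|G'(s)\|_*+\|G''(s)\|_*\big)ds .$$
\end{lem}

\begin{proof}
Let $\varphi$ solve \eqref{mode} at the frequency $-\xi$ with $G=0$, $\varphi(0)\in N_0$ and
$\|\varphi(0)\|_\xi=1$. It exists, and $\jv\varphi\in L^2_v$, because the generator is a bounded
perturbation of a dissipative multiplication operator, with or without the weight $\jv$. Put
$\varphi_1=P_1\varphi$. By \eqref{grad},
$\Dt\|\varphi\|_\xi^2+2\mu\eps^{-2}\|\varphi_1\|^2\le0$. Adding a small multiple of
\eqref{cross} gives $\|\varphi(t)\|_\xi\le Ce^{-c|\xi|^2t}$. Next,
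$$\pt_t\varphi_1-\frac i\eps(v\cdot\xi)\varphi_1-\frac1{\eps^2}L\varphi_1
=\frac i\eps(J\varphi-J^*\varphi_1),\qquad\varphi_1(0)=0 .$$
Consider the Hilbert norm $|g|_\eta^2=\|g\|^2+\eta\|\jv g\|^2$. By \eqref{grad}, $-L$ is
coercive on $N_0^\perp$ for this norm if $\eta$ is small. Thus
$$\Dt|\varphi_1|_\eta+\frac{c_1}{\eps^2}|\varphi_1|_\eta
\le C\frac{|\xi|}\eps e^{-c|\xi|^2t}.$$
We may assume $c\le c_1/2$, and we obtain
$$\|\jv\varphi(t)\|+\eps^{-1}\|\jv\varphi_1(t)\|\le Ce^{-c|\xi|^2t}.$$
Finally, $\Lambda$ is symmetric and odd in $\xi$, so
$$\frac{\rm d}{{\rm d}s}\big(y(s),\varphi(t-s)\big)_\xi
=\big(G'(s),\varphi(t-s)\big)+\eps^{-1}\big(G''(s),\varphi_1(t-s)\big).$$
Integrate over $[0,t]$ and take the supremum over $\varphi(0)$.
\end{proof}

\section{Fluid semigroups}\label{s3}

In this section, we estimate the semigroup associated with \eqref{Z}. By Lemma \ref{matrix},
it is the Fourier multiplier $T(t)=e^{-t(iA/\eps+\bar D)}=V(t)+W(t)$, where
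$$V(t)=e^{-t\bar D}\Pi_0,\qquad W(t)=\sum_{j=\pm1}e^{-ij\Omega t/\eps}e^{-d_1t}\Pi_j .$$
Its norm for $\|\cdot\|_\xi$ is at most $e^{-c|\xi|^2t}$. Throughout the section, $F(x)$ takes
values in $N_0$.

To work in $L^p_x$, we append the field to the unknowns. In the variables $(n,m,q,\hat E)$ with
$\hat E=-i\xi|\xi|^{-2}n$, formula \eqref{A} becomes
$$A(n,m,q,\hat E)=\Big(\xi\cdot m,\ \xi\big(n+\cc\,q\big)+i\hat E,\ \cc\,\xi\cdot m,\
-i\frac{\xi\cdot m}{|\xi|^2}\xi\Big).$$
So $e^{-d_1t}\Pi_{\pm1}$ is a matrix acting on $(n,m,q,\hat E)$. By \eqref{Pi}, $V(t)$ is a
matrix that maps $(n,m,q)$ alone to $(n,m,q,\hat E)$. By Lemma \ref{matrix}, every entry
$\mathfrak m$ of these matrices satisfies
\begin{equation}\label{symbol}
|\pt_\xi^\alpha\mathfrak m(t,\xi)|\le C_\alpha|\xi|^{-|\alpha|}e^{-c|\xi|^2t}.
\end{equation}
Hence $\mathfrak m$ is bounded on $L^p_x$ for $1<p<\infty$, uniformly in $t$, by Mikhlin's
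theorem. Its dyadic piece at $|\xi|\sim2^j$, $j\in\mathbb Z$, has a kernel with $L^1$ norm at
most $Ce^{-c4^jt}$ and $L^2$ norm at most $C2^{3j/2}e^{-c4^jt}$.

\begin{lem}\label{V}
Let $|\alpha|\le1$ and $\Theta(t)=t^{-1/2}(1+t)^{-1/4}$. Then
\begin{align}
\|V(t)\pt_x^\alpha F\|_{H^k_P}&\le Ct^{-|\alpha|/2}(1+t)^{-3/4}\|F\|_{H^k_x\cap L^1_x},
\label{V1}\\
\|V(t)F\|_{L^\infty_P}&\le C(1+t)^{-3/2}\|F\|_{H^2_x\cap L^1_x},\label{V2}\\
\|V(t)\pt_x^\alpha F\|_{L^\infty_P}&\le C\,\Theta(t)\|F\|_{L^2_x\cap L^\infty_x}.\label{V3}
\end{align}
\end{lem}

\begin{proof}
For \eqref{V1} and \eqref{V2}, use $\|V(t)\hat F\|_\xi\le Ce^{-c|\xi|^2t}\|\hat F\|$, bounding
$\hat F$ in $L^\infty$ for $|\xi|\le1$ and in weighted $L^2$ for $|\xi|\ge1$. The kernel bounds
above give \eqref{V3}, since
$$\sum_{j\in\mathbb Z}2^{j|\alpha|}\min\{1,2^{3j/2}\}e^{-c4^jt}\le C\,\Theta(t).\qedhere$$
\end{proof}

Let $(\Delta_j)_{j\ge0}$ be an inhomogeneous Littlewood-Paley decomposition. The dispersive
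estimate for the Klein-Gordon equation in $\R^3$ \cite{Brenner,GPW} states that
\begin{equation}\label{KG}
\|e^{\pm i\tau\Omega}\Delta_j\|_{L^1_x\to L^\infty_x}\le C\,2^{5j/2}\tau^{-3/2},
\qquad\tau>0,\ j\ge0 .
\end{equation}

\begin{lem}\label{W}
Let $k\ge2$, $r\in\{0,1,2\}$ and $p\in(1,2)$. Then
$$\|W(t)F\|_{L^\infty_P}\le C(1+t/\eps)^{-\min\{3/p-3/2,\ b_*(k,r)\}}
\big(\|F\|_{H^k_x\cap W^{r,1}_x}+\|E_F\|_{L^p_x}\big).$$
\end{lem}

\begin{proof}
Normalize the last factor to $1$ and put $\tau=t/\eps$. For $\tau\le1$, use
$\int\|\hat F\|_\xi\,d\xi\le C$. Let $\tau\ge1$. The kernel of $e^{\pm i\tau\Omega}\Delta_0$ is
$O(1)$ in $L^2$ and $O(\tau^{-3/2})$ in $L^\infty$, hence $O(\tau^{-(3/p-3/2)})$ in
$L^{p/(p-1)}$. Since $(F,E_F)$ is bounded in $L^p_x$, Mikhlin's theorem and H\"older's
inequality bound the block $j=0$ by $C\tau^{-(3/p-3/2)}$.

For $j\ge1$, the block $\Delta_j(F,E_F)$ is $O(2^{-rj})$ in $L^1_x$ and $O(2^{-kj})$ in
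$L^2_x$. By \eqref{KG} and Bernstein's inequality, these blocks contribute at most
$$C\sum_{j\ge1}\min\big\{2^{(5/2-r)j}\tau^{-3/2},\ 2^{(3/2-k)j}\big\}
\le C\tau^{-b_*(k,r)},$$
as one sees by splitting the sum at $2^{(k+1-r)j}=\tau^{3/2}$.
\end{proof}

The next lemma shows that $b_*(N,0)$ cannot be improved. It is used only for
Theorem \ref{thm3}.

\begin{lem}\label{focus}
Let $N\ge4$. For every large $\tau$ there is a nonzero real gradient field $m_0$ in the
Schwartz class such that
$$\|\cos(\tau\Omega)m_0\|_{L^\infty_x}\ge c\,\tau^{-b_*(N,0)}\|m_0\|_{H^N_x\cap L^1_x}.$$
\end{lem}

\begin{proof}
Define $\lambda$ by $\tau^{3/2}=\lambda^{N+1}$, and fix a nonzero
$\mathsf a\in C_c^\infty((1,2))$ with $\mathsf a\ge0$. Let $m_0=\Tdx\zeta$, where
$\hat\zeta=\cos(\tau\Omega)\,\mathsf a(|\xi|/\lambda)$. By Bernstein's inequalities, it suffices
to prove the estimate for $\zeta$. Clearly $\|\zeta\|_{H^N_x}\le C\lambda^{N+3/2}$. Writing
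$2\cos^2(\tau\Omega)=1+\cos(2\tau\Omega)$ and integrating by parts in $|\xi|$, we find
$(\cos(\tau\Omega)\zeta)(0)\ge c\lambda^3$.

Since $\zeta$ is radial, $\|\zeta\|_{L^1_x}\le C\int_\R|z||\Psi(z)|\,dz$, where, with
$c_0=\sqrt{5/3}$,
$$\Psi(z)=\int e^{i(z-c_0\tau)\varrho}\mathsf A(\varrho)\,d\varrho,\qquad
\mathsf A(\varrho)=e^{-i\tau(\Omega(\varrho)-c_0\varrho)}\varrho\,\mathsf a(\varrho/\lambda).$$
On $[\lambda,2\lambda]$, the first two derivatives of $\Omega-c_0\varrho$ are
$O(\lambda^{-2})$ and $O(\lambda^{-3})$. So $|\mathsf A^{(j)}|\le C\lambda d^j$ for $j\le2$,
with $d=\tau\lambda^{-2}\in[1,\tau]$. By Plancherel's theorem,
$\|(1+d^{-2}(z-c_0\tau)^2)\Psi\|_{L^2}\le C\lambda^{3/2}$. The Cauchy-Schwarz inequality gives
$$\|\zeta\|_{L^1_x}\le C\lambda^{3/2}\tau d^{1/2}=C\lambda^{1/2}\tau^{3/2}=C\lambda^{N+3/2}.$$
It remains to note that $\lambda^{3/2-N}=\tau^{-b_*(N,0)}$.
\end{proof}

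\section{Diffusion limit}\label{s4}

In this section, we establish the uniform estimates for \eqref{VPB} and then compare its
solution with that of \eqref{NSPF}. We drop the index $\eps$. The symbols $(n,m,q)$, $\phi$ and
$E=\Tdx\phi$ refer to $f=f_\eps$ unless stated otherwise, and $N\ge4$ is fixed.

For $z\in L^6_x$, scalar or $L^2_v$-valued, put
$[z]^2=\sum_{1\le|\alpha|\le N}\|\pt_x^\alpha z\|_{L^2}^2$. Then
\begin{equation}\label{prod}
\|z\|_{L^6_x\cap W^{N-2,\infty}_x}\le C[z],\qquad[z_1z_2]\le C[z_1][z_2],\qquad
\|z_1z_2\|_{H^k_x}\le C[z_1]\|z_2\|_{H^k_x}
\end{equation}
for $0\le k\le N$. The first bound is Sobolev's inequality. The other two hold separately for
each term $|\pt_x^{\alpha_1}z_1||\pt_x^{\alpha_2}z_2|$ of Leibniz's formula. In the second, put
the factor of lower order in $L^\infty_x$. In the third, put the first factor in $L^\infty_x$
if $|\alpha_1|\le N-2$, and the second factor otherwise. Define
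$$Y_0=\|f\|_{H^N_1}+\|E\|_{H^N_x},\qquad Y_1=[f]+[E],\qquad
\ell_k^2=\int_{|\xi|\le1}|\xi|^{2k}\|P_0\hat f\|_\xi^2\,d\xi .$$
Then $Y_1\le CY_0$ and $\|f\|_{L^\infty_P}+[\Tdx E]\le CY_1$. By \eqref{Gam} with $l=1/2$ and
\eqref{prod},
\begin{equation}\label{NL}
\|w^{-1/2}\Gamma(f,f)\|_{H^N_x}+\|\jv^{-1}G_1(f)\|_{H^{N-1}_x}\le CY_0Y_1 .
\end{equation}

The continuity equation $\eps\pt_tn+\divx m=0$ gives
$\psi:=\eps\pt_t\phi=-\Delta_x^{-1}\divx m$. Set
$$\rho=e^{-\eps\phi/2},\qquad h=\rho f .$$
Since $(\pt_t+\eps^{-1}v\cdot\Tdx)\rho=-\frac12(\psi+v\cdot E)\rho$, the term
$\frac12v\cdot Ef$ disappears from the equation for $h$:
\begin{equation}\label{h}
\pt_th+\frac1\eps v\cdot\Tdx h+E\cdot\Tdv h+\frac\psi2h-\frac1{\eps^2}Lh
=\frac\rho\eps\big(v\cdot E\chi_0+\Gamma(f,f)\big).
\end{equation}
If $Y_0\le1$, then $[\phi]+[\psi]\le CY_0$, and the exponential series together with
\eqref{prod} gives
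\begin{equation}\label{rho}
[\rho^{\pm1}-1]\le C\eps Y_0 .
\end{equation}
So multiplication by $\rho^{\pm1}$ is bounded for $[\cdot]$, for $H^k_x$ with $k\le N$, and for
$H^N_l$. It also commutes with $P_1$. Finally, \eqref{prod} applied to $\Tdx E$ gives, for
$1\le|\alpha|\le N$,
\begin{equation}\label{comm}
\|\pt_x^\alpha(E\cdot z)-E\cdot\pt_x^\alpha z\|_{L^2}\le CY_1\|z\|_{H^{|\alpha|-1}_x}.
\end{equation}

\begin{lem}\label{energy}
As long as $Y_0$ is below a small constant independent of $\eps$, there are functionals
$\cE_0\sim\|f\|^2_{H^N_1}$, $\cE_1\sim Y_1^2$ and $\cE_2\sim\|P_1f\|^2_{H^{N-1}_x}$ such that
\begin{align}
\eps^2\Dt\cE_0+c\|f\|^2_{H^N_{3/2}}&\le C\|f\|^2_{H^N_P},\label{E0}\\
\Dt\cE_1+c\,\cE_1&\le C\ell_1^2,\label{E1}\\
\eps^2\Dt\cE_2+c\,\cE_2&\le C\eps^2Y_1^2 .\label{E2}
\end{align}
\end{lem}

\begin{proof}
\emph{Proof of \eqref{E0}.} Apply $\pt=\pt_x^\alpha\pt_v^\beta$, $|\alpha|+|\beta|\le N$, to
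\eqref{h} and pair with $\eps^2w^2\pt h$. For $L$ use \eqref{Lw}. The free transport term leaves
only a commutator, which has $|\beta|-1$ velocity derivatives. The terms $E\cdot\Tdv h$ and
$\psi h$ contribute at most $CY_0\|h\|^2_{H^N_1}$, by \eqref{comm}, \eqref{prod} and an
integration by parts in $v$. In the collision term use \eqref{Gam} with $l=3/2$. One of the two
factors carries at most $N/2\le N-2$ derivatives and is put in $L^\infty_x$, so this term
contributes at most $CY_0\|h\|^2_{H^N_{3/2}}$. Altogether,
\begin{align*}
\eps^2\Dt\|w\pt h\|^2_{L^2}+c\|w^{3/2}\pt h\|^2_{L^2}
&\le C\sum_{\substack{|\alpha'|+|\beta'|\le N\\|\beta'|<|\beta|}}
\|w^{3/2}\pt_x^{\alpha'}\pt_v^{\beta'}h\|^2_{L^2}\\
&\quad+C\|f\|^2_{H^N_P}+CY_0\|h\|^2_{H^N_{3/2}} .
\end{align*}
Take $\cE_0=\sum\eta^{|\beta|}\|w\pt h\|^2_{L^2}$ with $\eta$ small. The first and the last
terms on the right are then absorbed.

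\emph{Proof of \eqref{E1}.} Apply $\pt_x^\alpha$, $1\le|\alpha|\le N$, to \eqref{h} and pair
with $\pt_x^\alpha h$. By \eqref{rho}, \eqref{prod} and the continuity equation, the field term
is
\begin{align*}
\frac1\eps\int\pt_x^\alpha(\rho E)\cdot\pt_x^\alpha(\rho m)\,dx
&=\frac1\eps\int\pt_x^\alpha E\cdot\pt_x^\alpha m\,dx+O(Y_0Y_1^2)\\
&=-\frac12\Dt\|\pt_x^\alpha E\|^2_{L^2}+O(Y_0Y_1^2).
\end{align*}
The terms $E\cdot\Tdv h$ and $\psi h$ are $O(Y_0Y_1^2)$ by \eqref{comm} and \eqref{prod}. Since
$P_0\Gamma=0$, the collision term is at most $C\eps^{-1}Y_0Y_1[w^{1/2}P_1h]$ by \eqref{NL}.
Hence \eqref{grad} gives
\begin{equation}\label{Ea}
\Dt\big([h]^2+[E]^2\big)+\frac c{\eps^2}[P_1f]^2\le CY_0Y_1^2 .
\end{equation}
Now take $y=\hat f$ in \eqref{cross}, multiply by $\jx^{2N-2}$, and integrate over $|\xi|\ge1$.
The functional $\cI_N=\int_{|\xi|\ge1}\jx^{2N-2}\cI\,d\xi$ is $O(Y_1^2)$, and \eqref{NL} gives
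\begin{equation}\label{Eb}
\eps\Dt\cI_N+cY_1^2\le C\ell_1^2+\frac C{\eps^2}[P_1f]^2+CY_0^2Y_1^2 .
\end{equation}
Take $\cE_1=[h]^2+[E]^2+\eta\eps\cI_N$ with $\eta$ small, and combine \eqref{Ea} and \eqref{Eb}.

\emph{Proof of \eqref{E2}.} Pair \eqref{h} with $\eps^2P_1h$ in $H^{N-1}_x$, and let
$\cE_2=\|P_1h\|^2_{H^{N-1}_x}$. The field term vanishes, and so does the contribution of
$v\cdot\Tdx P_1h$. The term $\psi h$ contributes at most $CY_0\cE_2$. What remains is
$v\cdot\Tdx P_0h$, $\eps E\cdot\Tdv h$ and $\rho\Gamma(f,f)$. After multiplication by
$w^{-1/2}$, each of these is $O(Y_1)$ in $H^{N-1}_x$, by \eqref{prod} and \eqref{NL}. Therefore
$$\frac{\eps^2}2\Dt\cE_2+\mu\|w^{1/2}P_1h\|^2_{H^{N-1}_x}
\le C\eps Y_1\|w^{1/2}P_1h\|_{H^{N-1}_x}+CY_0\cE_2,$$
which implies \eqref{E2}.
\end{proof}

\begin{lem}\label{decay}
Let $\|f_0\|_{H^N_1}+\|f_0\|_{L^1_x}\le\delta_0$ with $\delta_0$ small. Then \eqref{VPB} has a
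unique global solution in the class of Theorem \ref{thm1}, and
\begin{gather}
Y_k(t)\le C\delta_0(1+t)^{-\sigma-k/2},\qquad k=0,1,\label{Yk}\\
\|P_1f(t)\|_{H^{N-1}_x}\le Ce^{-ct/\eps^2}\|P_1f_0\|_{H^{N-1}_x}
+C\delta_0\,\eps(1+t)^{-3/4},\label{P1}
\end{gather}
with $\sigma=1/4$. If also $\|\hat E(0)\|_{L^6(|\xi|\le1)}\le C\delta_0$, one may take
$\sigma=1/2$.
\end{lem}

\begin{proof}
Note that $Y_0(0)\le C\delta_0$, because $\|E(0)\|_{L^2}\le C\|n_0\|_{L^1\cap L^2}$.

A local solution is given by the usual iteration, applied to \eqref{h}. Start from
$f^0=n_0\chi_0$. Given $f^j$, build $E$, $\psi$, $\rho$ and the right side of \eqref{h} from
$f^j$. Solve this linear transport equation with $h(0)=\rho(0)f_0$, treating $K$ as a bounded
perturbation, and put $f^{j+1}=h/\rho$. Undoing the conjugation shows that every iterate
satisfies the continuity equation. So $\psi=\eps\pt_t\phi$ at each step, and
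$\|\pt_tE\|_{L^2}\le\eps^{-1}\|m\|_{L^2}$. On an interval of length $c\eps^2$, the computation
for \eqref{E0} bounds
$$\sup_tY_0+\eps^{-1}\|f\|_{L^2_t(H^N_{3/2})}$$
by $CY_0(0)$ for all iterates. The same computation for differences, without derivatives or
weights, shows that the iteration contracts in the norm
$\sup_t\|f\|_{H^0_P}+\eps^{-1}\|w^{1/2}f\|_{L^2_{t,x,v}}$, and it also gives uniqueness. Thus
the solution continues as long as $Y_0$ stays small.

It remains to bound
$$X(t)=\sup_{s\le t}\big\{(1+s)^\sigma Y_0(s)+(1+s)^{\sigma+1/2}Y_1(s)\big\}.$$
Pointwise in $x$, by \eqref{Gam} with $l=0$,
$$\|G_1(f)\|_*+\|\Gamma(f,f)\|_*\le C(|E|+\|f\|)(\|f\|+\|\Tdv f\|).$$
The right side is at most $CY_0^2$ in $L^1_x$, and at most $CY_1Y_0$ in $L^{3/2}_x$ by
\eqref{prod}. For $|\xi|\le1$ we have $\|\hat f_0\|_\xi\le C\delta_0/|\xi|$. In the case
$\sigma=1/2$, the function $\|\hat f_0\|_\xi$ is also $O(\delta_0)$ in $L^6(|\xi|\le1)$. Apply
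Lemma \ref{low} with the H\"older and Hausdorff-Young inequalities, using the $L^1_x$ bound for
$s\le t/2$ and the $L^{3/2}_x$ bound for $s\ge t/2$. For $k=0,1$ we get
\begin{align*}
\ell_k(t)&\le C\delta_0(1+t)^{-\sigma-\frac k2}
+CX^2\int_0^{t/2}(1+t-s)^{-\frac34-\frac k2}(1+s)^{-\sigma-\frac14}ds\\
&\quad+CX^2\int_{t/2}^t(1+t-s)^{-\frac14-\frac k2}(1+s)^{-\sigma-\frac34}ds\\
&\le C(\delta_0+X^2)(1+t)^{-\sigma-\frac k2}.
\end{align*}
We now apply Gronwall's inequality three times. First, \eqref{E1} gives
$Y_1\le C(\delta_0+X^2)(1+t)^{-\sigma-1/2}$. Then \eqref{E2} gives \eqref{P1} with
$\delta_0+X^2$ in place of $\delta_0$. Consequently,
$$\|f\|_{H^N_P}\le C\big(\ell_0+Y_1+\|P_1f\|_{L^2_{x,v}}\big)
\le C(\delta_0+X^2)(1+t)^{-\sigma},$$
and \eqref{E0} gives the same bound for $Y_0$. The constants do not depend on $\eps$, because
the kernel $\eps^{-2}e^{-ct/\eps^2}$ has bounded moments for $\eps<1$. Thus
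$X\le C\delta_0+CX^2$, and $X\le C\delta_0$ by continuity.
\end{proof}

For $U=(n,m,q)$ with field $E_U$, define $\cN(U)=\cN_1(U)+\divx\cN_2(U)$ by
$$\cN_1(U)=\Big(0,\ nE_U,\ \cc\,m\cdot E_U\Big),\qquad
\cN_2(U)=-\Big(0,\ m\otimes m-\tfrac13|m|^2I,\ \tfrac53qm\Big).$$
These are the fluid parts of the two nonlinearities:
\begin{equation}\label{ident}
P_0G_1(f)=\cN_1(P_0f),\qquad P_0\big(v\cdot\Tdx L^{-1}\Gamma(U,U)\big)=\divx\cN_2(U).
\end{equation}
The first identity is an integration by parts in $v$. For the second we recall the argument of
\cite{BGL}. Expanding $\mathcal Q(Me^{sU/\sqrt M},Me^{sU/\sqrt M})=0$ to order $s^2$ gives
$L^{-1}\Gamma(U,U)=-\frac12P_1(U^2/\sqrt M)$. Up to a radial function, which does not
contribute, $P_1(U^2/\sqrt M)$ equals
$\sum m_im_jP_1(v_i\chi_j)+2q\sum m_iP_1(v_i\chi_4)$. One concludes with the Gaussian integrals
$$(P_1(v_i\chi_j),v_k\chi_l)
=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl},\qquad
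(P_1(v_i\chi_4),v_k\chi_4)=\tfrac53\delta_{ik}.$$

\begin{lem}\label{fluid}
Let $\|f_0\|_{H^N_x\cap L^1_x}\le\delta_0$ with $\delta_0$ small. Then \eqref{NSPF} has a unique
global solution $u\in L^\infty_t(H^N_x)$. It satisfies
\begin{gather}
u(t)=V(t)P_0f_0+\intt V(t-s)\cN(u(s))\,ds,\label{u}\\
\|u(t)\|_{H^N_P}\le C\delta_0(1+t)^{-3/4},\qquad
\|u(t)\|_{L^\infty_P}\le C\delta_0(1+t)^{-3/2}.\label{udecay}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{A}, \eqref{D} and \eqref{Pi}, the first line of \eqref{NSPF} says $u=\Pi_0u$. After
elimination of the pressure, the next two lines say $\Pi_0(\pt_tu+Du-\cN(u))=0$. The last line
says $u(0)=\Pi_0P_0f_0$. So \eqref{NSPF} is equivalent to \eqref{u}.

The quadratic maps $\cN_1$ and $\cN_2$ are bounded from $H^N_P$ to $H^N_x\cap L^1_x$, and
$$\intt\big(1+(t-s)^{-1/2}\big)(1+t-s)^{-3/4}(1+s)^{-3/2}ds\le C(1+t)^{-3/4}.$$
By \eqref{V1}, the right side of \eqref{u} is therefore a contraction on a ball of radius
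$C\delta_0$ for the norm $\sup_t(1+t)^{3/4}\|u\|_{H^N_P}$. Uniqueness in $L^\infty_t(H^N_x)$
follows from \eqref{V1} on short time intervals. Inserting the first bound of \eqref{udecay}
into \eqref{u} and using \eqref{V2} gives the second.
\end{proof}

Lemmas \ref{decay} and \ref{fluid} prove Theorem \ref{thm1}. The next lemma says that $f$ obeys
almost the same integral equation as $u$, with $T$ in place of $V$.

\begin{lem}\label{approx}
Under the assumptions of Lemma \ref{decay},
\begin{multline*}
\Big\|f(t)-T(t)P_0f_0-\intt T(t-s)\cN(P_0f(s))\,ds\Big\|_{L^\infty_P}\\
\le Ce^{-ct/\eps^2}\|P_1f_0\|_{H^{N-1}_x}+C\delta_0\,\eps(1+t)^{-3/4}.
\end{multline*}
\end{lem}

\begin{proof}
Let $Z=P_0\hat f+\eps\,\cC\hat f$. On $N_0^\perp$, the corrector $\cC$ is the symbol of
$P_0\,v\cdot\Tdx L^{-1}$. So \eqref{Z} and \eqref{ident} give
\begin{gather*}
\pt_tZ+\Big(\frac i\eps A+\bar D\Big)Z=\widehat{\cN(P_0f)}+\mathcal R,\\
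\mathcal R=RP_1\hat f+\eps\bar D\cC\hat f+\eps\,\cC\,\widehat{G_1(f)}
+\cC\big[\Gamma(f+P_0f,P_1f)\big]^{\wedge}.
\end{gather*}
We use the bound on $R$, \eqref{Cbound}, \eqref{NL}, \eqref{Gam} with $l=0$, and then
Lemma \ref{decay} with $e^{-cs/\eps^2}\le C\eps s^{-3/4}$. This yields
$$\Big(\int\frac{\jx^4}{|\xi|^2}\|\mathcal R(s)\|_\xi^2\,d\xi\Big)^{1/2}
\le C\big(\|P_1f(s)\|_{H^3_x}+\eps Y_1(s)\big)\le C\delta_0\,\eps s^{-3/4}.$$
The $L^2_\xi$ norm of $|\xi|\jx^{-2}e^{-c|\xi|^2t}$ is at most $Ct^{-1/4}(1+t)^{-1}$. By the
Cauchy-Schwarz inequality,
\begin{align*}
\intt\!\!\int\|T(t-s)\mathcal R(s)\|_\xi\,d\xi\,ds
&\le C\delta_0\,\eps\intt(t-s)^{-1/4}(1+t-s)^{-1}s^{-3/4}ds\\
&\le C\delta_0\,\eps(1+t)^{-3/4}.
\end{align*}
In the same way, \eqref{Cbound} gives
$$\int\big(\|\cC\hat f(t)\|_\xi+\|T(t)\cC\hat f_0\|_\xi\big)d\xi
\le CY_1(t)+C(1+t)^{-3/4}Y_1(0)\le C\delta_0(1+t)^{-3/4}.$$
The lemma follows from Duhamel's formula for $Z$, since $\hat f=Z-\eps\,\cC\hat f+P_1\hat f$
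and $\|P_1f\|_{L^\infty_P}$ is bounded by \eqref{P1}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $e(t)=\|f(t)-u(t)\|_{L^\infty_P}$. By Lemmas \ref{decay} and \ref{fluid},
$e\le C\delta_0$. In the general case put $(\sigma,\theta)=(\frac14,\frac12)$. For well
prepared data take $N=4$. Then $\|f_0\|_{H^4_1}\le C\delta_0$, and
$E(0)=\Tdx(n_0+\cc\,q_0)$ has Fourier transform $O(\delta_0)$ on $|\xi|\le1$. So in this case
\eqref{Yk} holds with $\sigma=\frac12$, and we put $\theta=\frac34$.

By \eqref{u}, and up to the error in Lemma \ref{approx}, $f-u$ equals
$$W(t)P_0f_0+\intt W(t-s)\cN(P_0f)\,ds+\intt V(t-s)\big(\cN(P_0f)-\cN(u)\big)ds .$$
The function $\cN(P_0f)$ has no density component, hence no field, and its norm in
$H^3_x\cap W^{2,1}_x$ is at most $CY_0^2\le C\delta_0^2(1+s)^{-\theta}$. By Lemma \ref{W} with
$(k,r,p)=(3,2,\frac87)$, the first integral is bounded in $L^\infty_P$ by
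$$C\delta_0^2\intt\Big(1+\frac{t-s}\eps\Big)^{-9/8}(1+s)^{-\theta}ds
\le C\delta_0^2\,\eps(1+t)^{-\theta}.$$
For the second integral we use \eqref{V3} and
$$\|\cN_j(P_0f)-\cN_j(u)\|_{L^2_x\cap L^\infty_x}\le C\delta_0(1+s)^{-\sigma}e(s),
\qquad j=1,2 .$$
With $\cJ z(t)=\intt\Theta(t-s)(1+s)^{-\sigma}z(s)\,ds$, we arrive at
\begin{equation}\label{volt}
e(t)\le\|W(t)P_0f_0\|_{L^\infty_P}+Ce^{-ct/\eps^2}\|P_1f_0\|_{H^{N-1}_x}
+C\delta_0\,\eps(1+t)^{-\theta}+C\delta_0\,\cJ e(t).
\end{equation}

\emph{Well prepared data.} Here $P_1f_0=0$ and $P_0\hat f_0\in\ker A$, so the first two terms
on the right of \eqref{volt} vanish. Since $\sigma=\frac12$, we have
$\cJ(1+t)^{-3/4}\le C(1+t)^{-3/4}$. The last term is absorbed for small $\delta_0$, and
\eqref{rate2} follows.

\emph{General data.} Let $\varpi(t)=(1+t/\eps)^{-b}$. By Lemma \ref{W} and \eqref{hyp}, the
first two terms on the right of \eqref{volt} are at most $C_1\delta_0\varpi$. For
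$0\le\varsigma\le\frac12$,
$$\cJ t^{-\varsigma}\le\intt(t-s)^{-3/4}s^{-1/4-\varsigma}ds\le Ct^{-\varsigma}.$$
Hence, for small $\delta_0$, every bounded $z\ge0$ and every constant $C_2$ satisfy
\begin{equation}\label{absorb}
z\le C_2t^{-\varsigma}+C\delta_0\,\cJ z\quad\Longrightarrow\quad z\le2C_2t^{-\varsigma}.
\end{equation}
If $b\le\frac12$, take $z=e$ and $\varsigma=b$. We get $e\le C\delta_0(\eps/t)^b$. Together
with $e\le C\delta_0$, this gives \eqref{rate}.

Let $b>\frac12$ and $I_\eps=\int_0^\infty(1+s)^{-1/2}\varpi(s)\,ds\ge c\eps$. Splitting the
integral $\cJ\varpi$ at $t/2$, and using that $\varpi$ decreases, we find
$$\cJ\varpi(t)\le Ct^{-1/2}I_\eps+Ct^{1/2}(1+t)^{-1/2}\varpi(t)\le Ct^{-1/2}I_\eps .$$
So \eqref{absorb} applies to $z=(e-C_1\delta_0\varpi)_+$ with $\varsigma=\frac12$, and
\begin{equation}\label{final}
e(t)\le C\delta_0\big(\varpi(t)+I_\eps t^{-1/2}\big).
\end{equation}
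For $t\le\eps$, the bound $e\le C\delta_0$ already gives \eqref{rate}. Let $t\ge\eps$, so that
$(\eps/t)^b\le2\varpi(t)$. If $b<1$, then $I_\eps\le C\eps^b$ and
$$\eps^bt^{-1/2}\le(\eps/t)^b+2\eps^b(1+t)^{-1/2}.$$
If $b=1$ and $\eps\le\frac12$, then $I_\eps\le C\eps|\ln\eps|$ and
$$\eps|\ln\eps|\,t^{-1/2}\le\eps/t+C\eps|\ln\eps|^2(1+t)^{-1/2}.$$
In both cases \eqref{final} implies \eqref{rate}.

There remains the case $b=1$ and $\eps>\frac12$, in which $|\ln\eps|$ may be small. Here
$p\le\frac65$, so the Hausdorff-Young inequality allows $\sigma=\frac12$ in Lemma \ref{decay}.
Then $e\le CY_1+\|u\|_{L^\infty_P}\le C\delta_0(1+t)^{-1}\le C\delta_0\varpi$, by \eqref{Yk}
and \eqref{udecay}. This completes the proof.
\end{proof}

\begin{remark}
If both $3/p-3/2$ and $b_*(N,r)$ exceed $1$, the argument can be run with an exponent larger
than $1$ in $\varpi$. Then $I_\eps\le C\eps$, and \eqref{rate} holds with $b=1$ and with $\eps$
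in place of $\eps|\ln\eps|^2$.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Suppose that such constants exist. Fix a large $\tau$ and take $f_0=m_0\cdot v\chi_0$, with
$m_0$ from Lemma \ref{focus}. Rescale $m_0$ so that $\|m_0\|_{H^N_x\cap L^1_x}$ is a fixed small
number, independent of $\tau$. Since $n_0=0$, condition \eqref{hyp} holds for every $p$. Since
$\Pi_0\hat f_0=0$, we have $u=0$.

By Lemma \ref{approx} and the boundedness of $\cN(P_0f)$ in $H^2_x$,
$$\|f_\eps(\eps\tau)-W(\eps\tau)f_0\|_{L^\infty_P}\le C\eps(1+\tau).$$
By \eqref{A} and \eqref{Pi}, the momentum of $W(\eps\tau)f_0$ is
$e^{-\eps\tau d_1}\cos(\tau\Omega)m_0$. Taking $t=\eps\tau$ in \eqref{rate} and letting
$\eps\to0$, we obtain $\|\cos(\tau\Omega)m_0\|_{L^\infty_x}\le C\tau^{-b}$. For large $\tau$
this contradicts Lemma \ref{focus}, because $b>b_*(N,0)$.
\end{proof}

\end{document}
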